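# Synchronization of Chaotic Time-Delay Systems by a Dynamic Environment: A Logarithmic Law, Exact Global Thresholds and Resonance Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove conditions for complete and inverse synchronization of two time-delay systems that interact only through a dynamic environment, in the mutual and subsystem coupling configurations. The available conditions replace the slope of the nonlinearity by a constant, whereas we keep its time dependence. Consider any ergodic state, hyperchaotic ones included, with largest Lyapunov exponent $\lambda$ and delay $\tau$. For a tuned environment with $d$ variables, the transverse exponent is at most $\lambda-\tau^{-1}\ln(d+1)$ in the limit of strong coupling, with equality for uniformly hyperbolic states with one unstable direction. The usual scalar environment therefore stabilizes synchronous chaos whenever $\lambda\tau<\ln2$. We also find the exact threshold for global synchronization at all delays, and the exact limit on the slope that an environment can overcome globally. Just beyond this limit, global synchronization and divergence alternate infinitely often as the coupling grows. The constant-slope condition previously proposed for piecewise linear circuits is shown to be insufficient.

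## 1. Introduction

Chaotic oscillators can synchronize without acting directly on one another, provided they exchange signals with a medium that has its own dynamics. Katriel [2008] analyzed this mechanism for periodic oscillators, and Russo & Slotine [2010] gave sufficient conditions based on contraction. Resmi et al. [2010] found complete synchronization (CS) and inverse synchronization (IS) of chaotic flows coupled through one damped variable.

Banerjee & Biswas [2013] and Suresh et al. [2013] realized this scheme with hyperchaotic time-delay circuits. The latter authors proposed the stability condition

$$\varepsilon_1\varepsilon_2>|k(\beta\phi-\alpha)|. \tag{1}$$

Here $\varepsilon_{1,2}$ are the coupling strengths, $\alpha$ and $k$ are the damping rates of circuit and environment, and $\beta\phi$ is the slope of the delayed feedback. In these three studies of chaos the slope is treated as a constant. On a chaotic trajectory, however, it keeps changing, even in sign. Time-dependent slopes have been treated for direct coupling [Senthilkumar et al., 2009], but we know of no proved criterion for environmentally coupled delay systems.

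In this paper we give criteria of two kinds. The first requires only the largest Lyapunov exponent of one free oscillator (Theorems 1 and 5). The second concerns all initial conditions: we obtain an exact threshold (Theorem 2), infinitely many synchronization windows (Theorem 3), and a counterexample to (1) at the published parameters (Theorem 4).

Several ideas come from earlier work. That fast rotation averages damping rates is the principle of stabilization by rotation [Crauel et al., 2007]. We use the further fact that it divides the delayed gain and gives it a phase. Exponential rescaling of a master stability equation [Pecora & Carroll, 1998] underlies the long-delay laws of Flunkert et al. [2010] and Heiligenthal et al. [2011]. Here the rescaling is exact at every delay. The global estimates use the circle criterion [Sandberg, 1964; Zames, 1966] and root counting in the manner of Cooke & Grossman [1982]. The slope limit in Theorem 2 has a delay-free, constant-slope precursor in Resmi et al. [2010].

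Section 2 describes the system. Section 3 treats the mutual configuration, Sec. 4 treats the subsystem configuration, and Sec. 5 concludes.

## 2. Dynamic Environment Coupling

### 2.1. System description

A single oscillator obeys

$$\dot x=-\alpha x+\beta f(x(t-\tau)),\qquad \alpha,\beta,\tau>0, \tag{2}$$

where $\beta f$ has Lipschitz constant $L$. Our main example is the *threshold circuit*

$$f(x)=A\max\{-x^*,\min\{x,x^*\}\}-Bx,\qquad B<A<2B .$$

Its outer slope is $-L=-\beta B$ and its middle slope is $L'=\beta(A-B)<L$. The *published values* of Suresh et al. [2013] are $\alpha=1$, $\beta=1.2$, $\tau=6$, $A=5.2$, $B=3.5$ and $x^*=0.7$. They give $L=4.2$ and $L'=2.04$.

The coupled system is

$$\begin{aligned}
\dot x_1&=-\alpha x_1+\beta f(x_1(t-\tau))+\kappa\varepsilon_1\beta_1y,\\
\dot x_2&=-\alpha x_2+\beta f(x_2(t-\tau))+\varepsilon_1\beta_2y,\\
\dot y&=-ky-\tfrac{\varepsilon_2}{2}(\beta_1x_1+\beta_2x_2),
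\end{aligned} \tag{3}$$

with $k,\varepsilon_1,\varepsilon_2>0$. The mutual configuration has $\kappa=1$ and the subsystem configuration has $\kappa=0$. For CS we take $(\beta_1,\beta_2)=(1,-1)$. For IS we take $(1,1)$ and assume that $f$ is odd.

In both cases the error $e=\beta_1x_1+\beta_2x_2$ satisfies $\beta_1f(x_1)+\beta_2f(x_2)=f(x_1)-f(x_1-e)$. Put $\Omega^2=(1+\kappa)\varepsilon_1\varepsilon_2/2$ and multiply $y$ by $(1+\kappa)\varepsilon_1/\Omega$. Without any approximation,

$$\dot e=-\alpha e+p(t)e(t-\tau)+\Omega y,\qquad \dot y=-ky-\Omega e, \tag{4}$$

where $p(t)$ is a difference quotient of $\beta f$, so that $|p|\le L$. All results below therefore hold for both CS and IS.

### 2.2. Environments with several variables

More generally, let $y\in\mathbb R^d$ obey $\dot y=-ky+\Omega J'y-\Omega\,\mathbf c\,e$, where $J'$ is skew-symmetric and $\mathbf c\in\mathbb R^d$. In the mutual configuration, oscillator $i$ receives $\beta_i\Omega\,\mathbf c^Ty/2$. In the subsystem configuration, only the second is driven, by $\beta_2\Omega\,\mathbf c^Ty$. Then $X=(e,y)$ satisfies

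$$\dot X=\mathcal AX+p(t)\,bb^TX(t-\tau),\qquad \mathcal A=\Omega J-kI+(k-\alpha)bb^T, \tag{5}$$

where $b=(1,0,\dots,0)^T$ and $J=\begin{pmatrix}0&\mathbf c^T\\-\mathbf c&J'\end{pmatrix}$. We write

$$n=d+1,\qquad \sigma=\alpha+dk .$$

We call the environment *uniform* if $J$ has eigenvalues $i\omega_j$ with $\omega_j=2j-d$, $0\le j\le d$, and its unit eigenvectors satisfy $|b^Tu_j|^2=1/n$. Such environments exist for every $d$. Indeed, take a real skew-symmetric matrix with this spectrum, choose $u_{d-j}=\bar u_j$, and use the real vector $n^{-1/2}\sum_j u_j$ as the first element of an orthonormal basis. The original system (4) is the uniform case $d=1$.

Let $\|X_t\|=\max_{t-\tau\le s\le t}|X(s)|$. Since $X^T\mathcal AX\le-\min(\alpha,k)|X|^2$, Gronwall's inequality gives

$$\|X_t\|\le e^{Lt}\|X_0\|. \tag{6}$$

### 2.3. Synchronous states

By a *state* we mean a stationary ergodic process $x(t)$, $t\in\mathbb R$, whose paths solve (2), such that $f$ is differentiable at $x(0)$ almost surely. This includes equilibria, periodic orbits and ergodic measures on chaotic attractors.

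For the threshold circuit at the published values, the differentiability requirement holds automatically. To see this, let $h=\beta f/\alpha$ and $S_j=h^{-j}(\{x^*\})$. These sets are finite. Since $\dot x=0$ almost everywhere on each level set of $x$, Eq. (2) shows that $x(0)\in S_j$ almost surely implies $x(-\tau)\in S_{j+1}$. Hence $\mathbb P(x(0)\in S_j)$ is nondecreasing in $j$. Now $h(x^*)=1.428$, and $|h(x)|>|x|$ for $|x|>1.365$. Thus $x^*$ is not periodic under $h$, and the $S_j$ are disjoint. It follows that $\mathbb P(x(0)=x^*)=0$, and likewise for $-x^*$.

Linearization about a synchronous state gives (5) with $p(t)=\beta f'(x(t-\tau))$. Let $U(T)$ be its solution operator on continuous histories. By (6) and the subadditive ergodic theorem [Kingman, 1973], the transverse Lyapunov exponent is, almost surely,

$$\lambda_\perp=\lim_{T\to\infty}\frac1T\ln\|U(T)\|=\lim_{T\to\infty}\frac1T\mathbb E\ln\|U(T)\|=\inf_{T>0}\frac1T\mathbb E\ln\|U(T)\|. \tag{7}$$

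In the same way, let $M(\gamma)$ be the largest exponent of the master stability equation

$$\dot w=-\alpha w+\gamma\,p(t)\,w(t-\tau),\qquad\gamma\in\mathbb C. \tag{8}$$

Then $\lambda=M(1)$ is the largest Lyapunov exponent of the free oscillator.

## 3. Mutual Coupling Configuration

Here the scalar environment (3) has $\Omega^2=\varepsilon_1\varepsilon_2$.

### 3.1. Linear stability analysis of chaotic states

Let the environment be uniform. The substitution $X=e^{\Omega Jt}Z$ preserves norms and turns (5) into

$$\dot Z=-kZ+P(t)\left[(k-\alpha)Z+p(t)e^{-\Omega\tau J}Z(t-\tau)\right], \tag{9}$$

where $P(t)=e^{-\Omega Jt}bb^Te^{\Omega Jt}$. We consider sequences with

$$\Omega_l\to\infty,\qquad k_l\to k>0,\qquad \Omega_l\tau\to\theta\pmod{2\pi}, \tag{10}$$

and compare (9) with

$$\dot Z=-\frac\sigma nZ+\frac1n\,p(t)e^{-\theta J}Z(t-\tau). \tag{11}$$

An initial history may itself oscillate in resonance with $P$, so the first delay interval needs separate treatment.

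**Lemma 1.** *Assume (10) and fix $T\ge\tau$. Let $Z_l$ solve (9) on $[0,T]$ with coefficients $P_l(t_l+t)$ and $p_l(t)$, where the $t_l$ are arbitrary, $|p_l|\le L$, and $p_l\to p$ in $L^1(0,T)$. Let the initial histories have norm at most 1.*

*Then the $Z_l$ have a common Lipschitz constant on $[0,T]$, and each uniform limit point solves (11) on $[\tau,T]$. If the histories converge uniformly, the limit solves (11) on $[0,T]$.*

*Proof.* We have $\|P_l\|=1$, so (6) and (9) bound $Z_l$ and $\dot Z_l$ independently of $\Omega_l$. In the basis $u_j$, the diagonal entries of $P_l$ equal $1/n$. The other entries are bounded multiples of $e^{i\Omega_l(\omega_h-\omega_j)t}$ with $\omega_h\ne\omega_j$. By the Riemann–Lebesgue lemma, $\int P_lv\to n^{-1}\int v$ for every integrable $v$.

Along a uniformly convergent subsequence, the bracket in (9) converges in $L^1(\tau,T)$. It converges in $L^1(0,T)$ if the histories converge. We may therefore pass to the limit in the integral form of (9). ∎

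Equation (11) is diagonal in the basis $u_j$. Put $\mu=\sigma/n-\alpha=d(k-\alpha)/n$ and write the $j$th component as $e^{-\mu t}w$. Then $w$ solves (8) with $\gamma=e^{\mu\tau-i\omega_j\theta}/n$. The largest exponent of (11) is thus

$$\Lambda(k,\theta)=\max_{0\le j\le d}M\!\left(\tfrac1n e^{\mu\tau-i\omega_j\theta}\right)-\mu. \tag{12}$$

All the arguments of $M$ equal 1 when $\theta=0$ and $\mu\tau=\ln n$. The latter means that $k$ equals

$$k_*=\alpha+\frac{(d+1)\ln(d+1)}{d\,\tau}. \tag{13}$$

To state when the resulting bound is attained, let $W_j$ be the solution operator of (8), with $\gamma=1$, from time $jT$ to $(j+1)T$. We call a state *dominated* if almost every path admits $T\ge\tau$ and $a,C_0>0$ with the following properties for $j\ge0$.

- The functions $p(jT+\cdot)$ lie in a compact subset of $L^1(0,T)$.
- The history space splits as $E_j\oplus F_j$, with $\dim E_j=1$ and projections of norm at most $C_0$.
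- $W_j$ maps $E_j$ onto $E_{j+1}$, multiplying norms by some $a_j\ge a$, and maps $F_j$ into $F_{j+1}$ with norm at most $a_j/2$.

For $f\in C^1$, this holds on every compact uniformly hyperbolic set with one unstable direction.

**Theorem 1.** *Let the environment be uniform and consider any state.*

*(a) Along every sequence (10), $\limsup\lambda_\perp\le\Lambda(k,\theta)$.*

*(b) In particular, for $k=k_*$ and $\theta=0$,*

$$\limsup\lambda_\perp\le\lambda-\frac{\ln(d+1)}{\tau}. \tag{14}$$

*Hence, if $\lambda\tau<\ln(d+1)$, there are $\delta,\Omega_0>0$ such that $\lambda_\perp<0$ whenever $\Omega\ge\Omega_0$, $|k-k_*|\le\delta$ and $\operatorname{dist}(\Omega\tau,2\pi\mathbb Z)\le\delta$.*

*(c) If the state is dominated, then along the sequences in (b), $\lambda_\perp$ converges to the right side of (14).*

*Proof.* (a) Fix a path and $T>\tau$. Let $\bar U(\tau,T)$ be the solution operator of (11) from time $\tau$ to time $T$. Choose unit histories that attain $\|U_l(T)\|$ to within $1/l$. The Arzelà–Ascoli theorem, Lemma 1 and (6) give

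$$\limsup_l\|U_l(T)\|\le e^{L\tau}\|\bar U(\tau,T)\|.$$

Since $\ln\|U_l(T)\|\le LT$, Eq. (7) and Fatou's lemma yield

$$\limsup_l\lambda_\perp\le\frac{L\tau+\mathbb E\ln\|\bar U(\tau,T)\|}{T}.$$

By stationarity, the right side tends to $\Lambda$ as $T\to\infty$.

(b) Equation (12) gives $\Lambda(k_*,0)=\lambda-\tau^{-1}\ln n$. If no $\delta,\Omega_0$ existed, we could choose a sequence (10) contradicting (14).

(c) Fix a path that is typical for every $l$, and put $Y=e^{\mu t}Z$ with $\mu=\tau^{-1}\ln n$. The limiting time-$T$ map for $Y$ is $W_j$, acting on each component. The bounds in the definition of domination also hold for vector histories, because $\|\varphi\|=\max_{|u|=1}\|u^T\varphi\|$.

Let $C_T$ bound the Lipschitz constant of the image of a unit history under both the exact and the limiting time-$T$ maps. Put $K=3C_T/a$, and define a cone at time $jT$ by

$$\|\varphi^F\|\le\|\varphi^E\|,\qquad \operatorname{Lip}\varphi\le K\|\varphi^E\| .$$

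For $j\ge1$ it contains all histories with components in $E_j$. Its elements with $\|\varphi^E\|=1$ lie in a fixed compact set of histories of norm at most 2. By Lemma 1 and compactness, the exact and limiting maps differ on these elements by at most $\eta_l$, where $\eta_l\to0$ uniformly in $j$. The exact image $\psi$ of such an element therefore satisfies

$$\|\psi^E\|\ge a_j-C_0\eta_l,\qquad \|\psi^F\|\le \tfrac12a_j+C_0\eta_l,\qquad \operatorname{Lip}\psi\le2C_T .$$

Once $C_0\eta_l\le a/4$, the cones are invariant. Since $\lambda=\lim_m(mT)^{-1}\sum_{j<m}\ln a_j$, iteration gives

$$\lambda_\perp+\mu\ge\lambda+T^{-1}\ln(1-C_0\eta_l/a).$$

Together with (14), this proves (c). ∎

The criterion in (b) involves neither $L$ nor the number of positive exponents. For the published circuit with a scalar environment, it gives $k_*\approx1.231$ and the condition $\lambda<(\ln2)/6\approx0.1155$. Every state is stabilized by a tuned environment with $d+1>e^{\lambda\tau}$.

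For the choice $d=1$, $k=\alpha$ made by Suresh et al. [2013], Eq. (12) reduces to $\Lambda=M(e^{i\theta}/2)$. If $M<0$ on the circle $|\gamma|=1/2$, then $\lambda_\perp<0$ for all sufficiently strong couplings.

### 3.2. Global stability analysis

We return to the exact error equation (5), with an arbitrary environment. The oscillators *synchronize globally* if there are $C,\eta>0$ such that every solution satisfies $\|X_t\|\le Ce^{-\eta t}\|X_0\|$. They *diverge* if $e$ is unbounded for a nonempty open set of initial data. Define

$$G(s)=b^T(sI-\mathcal A)^{-1}b,\qquad Q(s)=\frac1{G(s)}=\frac{\det(sI-\mathcal A)}{\det((s+k)I-\Omega J')},$$

and let $Q_{\min}=\min_{\nu\in\mathbb R}|Q(i\nu)|$. The function $Q$ has neither zeros nor poles in $\operatorname{Re}s>-\min(\alpha,k)$, and $Q(s)\sim s$ at infinity.

**Lemma 2** (circle criterion). *Suppose that all difference quotients of $\beta f$ lie in $[c-R,c+R]$, that $|c|<Q_{\min}$, and that $|Q(i\nu)e^{i\nu\tau}-c|>R$ for all real $\nu$. Then the oscillators synchronize globally.*

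*Proof.* By the maximum principle, $H(s)=(Q(s)e^{s\tau}-c)^{-1}$ is analytic in $\operatorname{Re}s\ge0$, with $R\sup|H|<1$. Since $H$ vanishes at infinity, this remains true in $\operatorname{Re}s\ge-\eta$ for some $0<\eta<\min(\alpha,k)$.

Put $v(t)=e(t-\tau)$. Variation of constants gives $v=v_0+Ge^{-s\tau}[pv]$, where transfer functions denote causal convolution operators. Here $v_0$ is the initial error on $[0,\tau]$ and equals $b^Te^{\mathcal A(t-\tau)}X(0)$ afterwards. Equivalently,

$$v=(1+cH)[v_0]+H[(p-c)v].$$

Take the $L^2(0,T)$ norm of $e^{\eta t}v$. By Plancherel's theorem the last term can be absorbed on the left, so this norm is at most $C\|X_0\|$, uniformly in $T$. The Cauchy–Schwarz inequality applied to $X(t)=e^{\mathcal At}X(0)+\int_0^te^{\mathcal A(t-s)}b\,p(s)v(s)\,ds$ finishes the proof. ∎

**Lemma 3.** *If $Q(s)e^{s\tau}+L$ has a zero with $\operatorname{Re}s>0$, then the threshold circuits diverge.*

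*Proof.* For these circuits, $p(t)e(t-\tau)=-Le(t-\tau)+r(t)$ with $|r|\le2\beta Ax^*$. For the given zero $s$, put

$$\Psi(t)=b^T(sI-\mathcal A)^{-1}X(t)-LG(s)\int_{t-\tau}^te^{s(t-\tau-u)}e(u)\,du .$$

Differentiating and using $1+LG(s)e^{-s\tau}=0$ gives $\dot\Psi=s\Psi+G(s)r$. Thus $|\Psi|$ grows exponentially whenever $|\Psi(0)|>2\beta Ax^*|G(s)|/\operatorname{Re}s$, which is a nonempty open condition. If $e$ were bounded, then $y$ and $\Psi$ would be bounded too. ∎

**Lemma 4.** *Let $q$ be a rational function with no zeros or poles in $\operatorname{Re}s\ge0$ and with $|q|\to\infty$ at infinity. Suppose that $\arg[q(i\nu)e^{i\nu\tau}]$ has positive derivative for all $\nu$, and that $q(i\nu_0)e^{i\nu_0\tau}\in(-L,0)$ for some $\nu_0$. Then $q(s)e^{s\tau}+L$ has a zero with $\operatorname{Re}s>0$.*

*Proof.* For $0<\ell\le L$, the zeros of $q(s)e^{s\tau}+\ell$ in $\operatorname{Re}s\ge0$ stay in a bounded set. On the imaginary axis, $\operatorname{Re}(q'/q+\tau)$ is the derivative of the phase, so it is positive. Every imaginary zero is therefore simple and moves to the right, since $ds/d\ell=[\ell(q'/q+\tau)]^{-1}$. One zero enters the right half-plane at some $\ell<L$, and none can leave. ∎

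For a uniform environment, the rank-one resolvent formula gives

$$Q(s)=\alpha-k+\Big[\frac1n\sum_j\frac1{s+k-i\omega_j\Omega}\Big]^{-1}.$$

Consequently, as $\Omega\to\infty$,

$$Q(i\omega_j\Omega+w)\to\sigma+nw,\qquad\text{and}\qquad |Q(i\nu)|\to\infty\ \text{ if }\ \min_j|\nu-\omega_j\Omega|\to\infty. \tag{15}$$

The first limit is locally uniform in $w$.

#### 3.2.1. The case of arbitrary delay

**Theorem 2.**

*(a) If $L<Q_{\min}$, the oscillators synchronize globally for every $\tau$. If $L>Q_{\min}$, the threshold circuits diverge for all sufficiently large $\tau$.*

*(b) Every environment has $Q_{\min}\le\sigma=\alpha+dk$. For a uniform environment, $Q_{\min}\to\sigma$ as $\Omega\to\infty$.*

*(c) For the scalar environment and $L>\alpha$, the differences $Q_{\min}-L$ and $\Omega^2-g_c$ have the same sign, where*

$$g_c=\begin{cases}k(L-\alpha),& L\le\sqrt{\sigma^2+k^2}-k,\\[1mm] \dfrac{(L^2+k^2-\alpha^2)^2}{4(\sigma^2-L^2)},&\sqrt{\sigma^2+k^2}-k<L<\sigma,\\[2mm] \infty,&L\ge\sigma.\end{cases} \tag{16}$$

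*Proof.* (a) The first claim is Lemma 2 with $c=0$ and $R=L$. For the second, choose $\nu$ with $|Q(i\nu)|<L$. Any sequence $\tau\to\infty$ has a subsequence on which $e^{i\nu\tau}$ tends to some $\zeta$. With $s=i\nu+w/\tau$, the function $Q(s)e^{s\tau}+L$ then converges locally uniformly to $Q(i\nu)\zeta e^w+L$. This limit has zeros with $\operatorname{Re}w=\ln(L/|Q(i\nu)|)>0$. Hurwitz's theorem and Lemma 3 give divergence.

(b) We have $\det(sI-\mathcal A-\ell bb^T)=\det(sI-\mathcal A)(1-\ell G(s))$. For $0\le\ell<Q_{\min}$ this has no imaginary zero, so $\mathcal A+\ell bb^T$ remains stable. Its trace $\ell-\sigma$ is therefore negative, which gives $Q_{\min}\le\sigma$. The limit follows from (15).

(c) Put $g=\Omega^2$, $u=\nu^2+k^2$ and $\Gamma=\sqrt{g(g+2k\sigma)}$. Since $Q(s)=s+\alpha+g/(s+k)$,

$$|Q(i\nu)|^2=u+\frac{\Gamma^2}u+\sigma^2-2k\sigma-2g. \tag{17}$$

Minimizing over $u\ge k^2$ gives $Q_{\min}=\alpha+g/k$ when $\Gamma\le k^2$, and otherwise

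$$Q_{\min}^2=\sigma^2-\big(\sqrt{g+2k\sigma}-\sqrt g\big)^2 .$$

Thus $Q_{\min}$ increases strictly with $g$ from $\alpha$ towards $\sigma$. It equals $\sqrt{\sigma^2+k^2}-k$ where the two formulas meet. Solving $Q_{\min}=L$ gives (16). ∎

Only the first line of (16) has the form of (1). For the published circuit, a scalar environment can give global synchronization at all delays if $k>3.2$, and cannot if $k<3.2$. If one keeps $k=1$, four environment variables suffice, and no environment with three or fewer does.

#### 3.2.2. The case of fixed delay with $L>\sigma$

We now take threshold circuits and a scalar environment. Define

$$u_0=\tfrac12\sqrt{L^2-\sigma^2},\qquad \delta_0=u_0\tau+\arctan\frac{2u_0}\sigma,\qquad \delta_1=\delta_0+\frac{\pi^2u_0(L+L')}{2L\sigma\tau(L-L')},$$

and let $\vartheta\in[0,\pi]$ be the distance from $\Omega\tau$ to the odd multiples of $\pi$.

**Theorem 3.** *Suppose that $(L-L')/2<\sigma<L$, and let $\eta>0$. For all sufficiently large $\Omega$, the circuits diverge if $\vartheta\le\delta_0-\eta$ and synchronize globally if $\vartheta\ge\delta_1+\eta$. If $\delta_1<\pi$, the two behaviors alternate infinitely often as $\Omega$ increases.*

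*Proof.* It suffices to consider sequences $\Omega\to\infty$ with $\Omega\tau\to\theta\pmod{2\pi}$. We write $\vartheta$ for the limiting distance. Put

$$\rho(u)=|\sigma+2iu|,\qquad \psi(u)=u\tau+\arctan(2u/\sigma),$$

so that $\rho(u_0)=L$ and $\psi(u_0)=\delta_0$.

Suppose first that $\vartheta<\delta_0$. Then $\theta+\psi(u)$ is an odd multiple of $\pi$ for some $|u|<u_0$. By Lemma 4, the function $e^{i\theta}(\sigma+2w)e^{w\tau}+L$ has a zero with $\operatorname{Re}w>0$. Equation (15), Hurwitz's theorem and Lemma 3 give divergence for large $\Omega$.

Suppose next that $\vartheta>\delta_1$. We apply Lemma 2 with $c=(L'-L)/2$ and $R=(L+L')/2$. By Theorem 2(b), $|c|<Q_{\min}$ for large $\Omega$. Writing $Q(i\nu)e^{i\nu\tau}=\rho e^{i\chi}$, the remaining hypothesis becomes

$$(\rho-L)(\rho+L')+(L-L')\rho(1+\cos\chi)>0. \tag{18}$$

This holds whenever $\rho>L$, and by symmetry we may take $\nu\ge0$. If (18) failed along a subsequence, then by (15) it would fail for $\rho=\rho(u)$ and $\chi=\theta+\psi(u)$ with some $|u|\le u_0$.

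Put $z=\tau(u_0-|u|)$ and $\Delta=\vartheta-\delta_0$. The distance from $\chi$ to the odd multiples of $\pi$ is at least $\Delta+z$. Hence $1+\cos\chi\ge2(\Delta+z)^2/\pi^2$. Convexity of $\rho$ gives $L-\rho\le4u_0z/(L\tau)$. The left side of (18) is therefore at least

$$\frac{2\sigma(L-L')}{\pi^2}\left[(\Delta+z)^2-4(\delta_1-\delta_0)z\right].$$

This is positive, because $\Delta>\delta_1-\delta_0>0$ and $(\Delta+z)^2\ge4\Delta z$. We have reached a contradiction. ∎

For example, take the published circuit with $k=3.15$ and $\varepsilon_1=\varepsilon_2=\varepsilon$. The formulas give $\delta_0\approx2.093$ and $\delta_1\approx2.137$. For large $\varepsilon$, every solution synchronizes when $6\varepsilon$ lies within $1.00$ of a multiple of $2\pi$. The circuits diverge when this distance exceeds $1.05$.

**Theorem 4.** *At the published values with $k=1$, the circuits (3) diverge for every $\varepsilon_1,\varepsilon_2>0$. The synchronous equilibrium $x=0.84$ has $\lambda_\perp>0$ for every such coupling.*

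*Proof.* Here $Q(s)=((s+1)^2+g)/(s+1)$. The numerator has its zeros in the left half-plane, so its phase increases along the imaginary axis. The phase of $Q(i\nu)e^{6i\nu}$ therefore has derivative at least $6-1=5$.

Put $r=\sqrt{1+\nu^2}$. Since $\Gamma\le g+2$, Eq. (17) gives

$$|Q(i\nu)|^2\le(r-\Gamma/r)^2+4 .$$

Let $r_0=\max(1,\sqrt\Gamma)$. For $r_0\le r\le r_0+3/2$ we have $0\le r-\Gamma/r\le3$, and so $|Q|^2\le13<L^2$. The corresponding interval of $\nu\ge0$ has length at least $3/2$. The phase increases on it by at least $7.5>2\pi$, so $Q(i\nu)e^{6i\nu}$ meets $(-L,0)$. Lemmas 4 and 3 give divergence.

The equilibrium $x=\beta Ax^*/(\alpha+L)=0.84$ lies in the outer region. Its transverse characteristic function is thus $Q(s)e^{s\tau}+L$, which has just been shown to have an unstable zero. ∎

Condition (1) predicts stability of the outer slope for $\varepsilon_1\varepsilon_2>5.2$, contrary to Theorem 4. It also fails for the middle slope. Since $L'>\sigma=2$, the equation $(2+2w)e^{6w}=L'$ has a positive root. By (15) and Hurwitz's theorem, the origin is then transversely unstable for all large $\Omega$ with $6\Omega\in2\pi\mathbb Z$. These facts do not contradict the observations of Suresh et al. [2013], which concern typical trajectories on a chaotic attractor.

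## 4. Subsystem Coupling Configuration

For $\kappa=0$ the error again obeys (5), and the scalar environment now has $\Omega^2=\varepsilon_1\varepsilon_2/2$. Theorems 1–4 hold with this value of $\Omega$. In particular, the exact threshold for all delays is $\varepsilon_1\varepsilon_2=2g_c$.

Because the first oscillator now runs freely, we can also pass from the linear criterion to convergence of the nonlinear system, even when $f$ has corners.

**Theorem 5.** *In the subsystem configuration, let $x_1$ be a state with $\lambda_\perp<0$, for instance under the conditions of Theorem 1(b). For almost every path of $x_1$ there is $r>0$ such that $\|X_t\|\to0$ exponentially whenever $\|X_0\|\le r$.*

*Proof.* Let $p(t)=\beta f'(x_1(t-\tau))$, and define

$$q_\delta(t)=\sup_{0<|v|\le\delta}\left|\beta\,\frac{f(x_1(t-\tau))-f(x_1(t-\tau)-v)}v-p(t)\right| .$$

Almost surely and for almost every $t$, we have $q_\delta(t)\le2L$ and $q_\delta(t)\downarrow0$ as $\delta\downarrow0$.

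The time-$T$ map of an ergodic flow is ergodic for all but countably many $T$ [Pugh & Shub, 1971]. By (7), we can choose such a $T$ with $\mathbb E\ln\|U(T)\|<0$. If $\|X_0\|\le\delta e^{-LT}$, then (6) keeps $|e|\le\delta$ up to time $T$. Gronwall's inequality for the difference of the nonlinear and linear solutions gives

$$\|X_T\|\le N_\delta\|X_0\|,\qquad N_\delta=\|U(T)\|+e^{LT}\int_0^Tq_\delta(t)\,dt .$$

By monotone convergence, $\mathbb E\ln N_\delta<0$ for small $\delta$. Birkhoff's theorem then bounds the product of the first $m$ time-$T$ translates of $N_\delta$ by $Ce^{-\eta m}$. Here $\eta>0$, and $C\ge1$ depends on the path.

Take $r=\delta e^{-LT}/C$. By induction the one-step estimate applies at every step, so $\|X_{mT}\|\le Ce^{-\eta m}\|X_0\|$. Equation (6) covers the intermediate times. ∎

## 5. Conclusion

We have obtained conditions for CS and IS through a dynamic environment without freezing the slope of the nonlinearity. In the strong coupling limit, a tuned environment with $d$ variables places the transverse exponent at least $\tau^{-1}\ln(d+1)$ below the largest exponent of the free oscillator. For dominated states this gap is exact. Global synchronization at all delays is limited by the total damping $\alpha+dk$, and for the scalar environment its threshold is (16). Slightly beyond this limit, it survives in windows that recur with period $2\pi/\tau$ in $\Omega$.

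Theorems 1 and 3 are asymptotic and do not say how large $\Omega$ must be. We have not proved equality in (14) for states that are not dominated, nor determined $\lambda$ for the published attractor. The chaotic and phase synchronization observed at moderate coupling also remain to be explained rigorously.

## References

Banerjee, T. & Biswas, D. [2013] "Synchronization in hyperchaotic time-delayed electronic oscillators coupled indirectly via a common environment," arXiv:1303.5339.

Cooke, K. L. & Grossman, Z. [1982] "Discrete delay, distributed delay and stability switches," *J. Math. Anal. Appl.* **86**, 592.

Crauel, H., Damm, T. & Ilchmann, A. [2007] "Stabilization of linear systems by rotation," *J. Diff. Eqs.* **234**, 412.

Flunkert, V., Yanchuk, S., Dahms, T. & Schöll, E. [2010] "Synchronizing distant nodes: A universal classification of networks," *Phys. Rev. Lett.* **105**, 254101.

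Heiligenthal, S. et al. [2011] "Strong and weak chaos in nonlinear networks with time-delayed couplings," *Phys. Rev. Lett.* **107**, 234102.

Katriel, G. [2008] "Synchronization of oscillators coupled through an environment," *Physica D* **237**, 2933.

Kingman, J. F. C. [1973] "Subadditive ergodic theory," *Ann. Probab.* **1**, 883.

Pecora, L. M. & Carroll, T. L. [1998] "Master stability functions for synchronized coupled systems," *Phys. Rev. Lett.* **80**, 2109.

Pugh, C. & Shub, M. [1971] "Ergodic elements of ergodic actions," *Compositio Math.* **23**, 115.

Resmi, V., Ambika, G. & Amritkar, R. E. [2010] "Synchronized states in chaotic systems coupled indirectly through a dynamic environment," *Phys. Rev. E* **81**, 046216.

Russo, G. & Slotine, J.-J. E. [2010] "Global convergence of quorum-sensing networks," *Phys. Rev. E* **82**, 041919.

Sandberg, I. W. [1964] "A frequency-domain condition for the stability of feedback systems containing a single time-varying nonlinear element," *Bell Syst. Tech. J.* **43**, 1601.

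Senthilkumar, D. V., Kurths, J. & Lakshmanan, M. [2009] "Stability of synchronization in coupled time-delay systems using Krasovskii-Lyapunov theory," *Phys. Rev. E* **79**, 066208.

Suresh, R., Srinivasan, K., Senthilkumar, D. V., Murali, K., Lakshmanan, M. & Kurths, J. [2013] "Dynamic environment coupling induced synchronized states in coupled time-delayed electronic circuits," arXiv:1304.1254.

Zames, G. [1966] "On the input-output stability of time-varying nonlinear feedback systems, Part II," *IEEE Trans. Automat. Contr.* **11**, 465.
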